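\documentclass[twocolumn,pra,eqsecnum,amsmath,amssymb]{revtex4-1}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Scaling Laws for the Thermalization of Two Bosonic Quantum Wires After a Split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a one-dimensional Bose gas is split into two uncoupled wires, phonon collisions eventually erase the correlations between them. Self-consistent one-loop theories of this process predict decay laws for the phase coherence that range from $\exp(-t^{2/3})$ to $\exp(-t^{4/3})$. We treat the problem without a loop or cumulant expansion. For the interacting quantum Luttinger Hamiltonian, we express the inter-wire phonon density through the single-wire response function, with an explicit error bound. We also prove that the relative phase variance grows at most linearly after a nearly thermal split, which excludes the $t^{4/3}$ law. In the Kardar-Parisi-Zhang hydrodynamics of the model, we obtain the thermalization crossover exactly. The inter-wire correlation equals the covariance of two directed polymer end points and spreads with a universal profile of width $t^{2/3}$. Collisions add only a subleading $t^{2/3}$ term to the phase variance. The full, non-Gaussian coherence factor decays at least exponentially whenever the split creates relative density noise at long wavelengths.
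\end{abstract}

\maketitle

\section{Introduction}

Splitting a one-dimensional quasicondensate lengthwise produces two gases with almost the same phase profile. Interference measurements record how this memory is lost \cite{Hofferberth,Gring,Langen}. The first stage is well understood. Free phonons dephase, the coherence factor decays exponentially \cite{BA}, and inside a light cone the relative phase looks thermal at a temperature $T_r$ fixed by the split. The absolute (common) mode keeps the temperature $T_a$ of the parent gas. Only collisions can bring both modes to one final temperature $T_f$.

The predictions for this second stage disagree. Burkov, Lukin and Demler \cite{BLD} treated the absolute mode as a bath and found a coherence factor $\Psi$ with $\log\Psi\sim-t^{2/3}$. This law fits experiments and simulations over their time windows \cite{Hofferberth,Stimming}, and it has been attributed to Kardar-Parisi-Zhang (KPZ) scaling \cite{Altman}.

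The most complete theory, and our starting point, is due to Huber, Buchhold, Schmiedmayer and Diehl \cite{Huber}. They solved kinetic equations for both modes in the self-consistent Born approximation and found that thermal correlations spread as $t^{2/3}$. For the phase correlation function at large distance they obtained $\log C\sim-t^{4/3}$. For $\Psi$ they obtained a late-time exponential after a nearly thermal split, and a $t^{2/3}$ law up to the longest times after a non-thermal one. These results rest on a one-loop closure and on a Gaussian approximation for the phase.

More is known for a single wire. Its equilibrium sound peak is described by the KPZ scaling function of Pr\"ahofer and Spohn \cite{PS,Spohn,KL,KHS}, which the frequency-resolved Born approximation reproduces approximately \cite{Alilou}. The corresponding $|p|^{3/2}$ damping has been observed \cite{Damping}. In the integrable limit, the final low-energy phonon populations are known exactly \cite{Bouchoule}. To our knowledge, there is no controlled theory of how collisions remove the correlations between two wires. We provide one here.

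{\it Summary of main results.} -- We work at two levels. The first is the quantum Hamiltonian of Ref.~\cite{Huber}, for which we make no approximation. The inter-wire phonon density is multiplied in time by the squared modulus of the single-wire response function, up to a bounded error of second order in the initial correlation [Eq.~\eqref{n12}]. If each wire by itself starts out thermal, the relative phase variance $\Delta\theta$ grows at most linearly in time [Eq.~\eqref{linear}]. The $t^{4/3}$ law therefore fails for the model for which it was proposed.

The second level is nonlinear fluctuating hydrodynamics, in which each sound mode obeys a KPZ equation. This is the standard long-time description of a non-integrable wire. We assume it rather than derive it, and we make no further approximation. For a nearly thermal split we find $\Delta\theta(x,t)$ at all distances [Eq.~\eqref{main}]. In particular, outside the light cone,
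\begin{equation}
\Delta\theta=\frac{4\pi T_r}{K}\,t+\frac{2\pi(T_f-T_r)}{K\nu}\,b_r\ell_t+o(\ell_t).
\end{equation}
Here $K$ is the Luttinger parameter, $\nu$ is the sound velocity, and $\ell_t\propto t^{2/3}$ is given in Eq.~\eqref{ell}. The amplitude $b_r$ and the whole crossover are universal functions of $r=(T_a-T_r)/(T_a+T_r)$. The Pr\"ahofer-Spohn function determines $b_r$ to a relative accuracy $|r|$. At fixed distance, $\Delta\theta$ approaches its thermal value as $t^{-2/3}$.

We also bound $\Psi$ and $C$ themselves, with all cumulants included [Eq.~\eqref{rel}]. For every $T_r>0$, $\Psi$ decays at least exponentially. This remains true for the non-thermal states of Ref.~\cite{Huber}, so a stretched exponential can only be a transient.

Several of our tools come from probability theory. The link between the two-point function of one KPZ field and a polymer end point is known \cite{BQS,MT}, and our use of Gaussian integration by parts follows Refs.~\cite{Pimentel,LP}. Interpolating between correlated copies of a Gaussian environment is a standard device \cite{Chatterjee}. For exclusion processes it is known that Gaussian fluctuations dominate away from a characteristic \cite{FF}; the same mechanism underlies our linear term. The limit theorems that we import are stated in Appendix~\ref{appB}.

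Section~\ref{model} defines the model, and Sec.~\ref{exact} derives the exact relations for the phonon densities. Sections~\ref{thermal} and \ref{nonthermal} treat nearly thermal and non-thermal splits. Section~\ref{concl} concludes, and the appendices supply the remaining proofs.

\section{Model}\label{model}

\subsection{Hamiltonian}

We set $\hbar=k_B=1$. After the split, the wires $\alpha=1,2$ evolve independently with the resonant Hamiltonian \cite{Huber}
\begin{align}
H_\alpha={}&\sum_p\nu|p|\,a^\dagger_{\alpha,p}a_{\alpha,p}+\frac{v}{\sqrt L}\sum_{pq>0}\sqrt{|pq(p+q)|}\nonumber\\
&\times\big(a^\dagger_{\alpha,p+q}a_{\alpha,p}a_{\alpha,q}+\text{H.c.}\big),\label{H}
\end{align}
where $v>0$. We use a ring of length $L$, and every mode has $0<|p|\le\Lambda$. The cubic term commutes with the quadratic one and does not mix right movers ($s=+$) with left movers ($s=-$). The phase of a wire is $\theta_\alpha=\theta_{\alpha+}+\theta_{\alpha-}$, with
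\begin{equation}
\theta_{\alpha s}(x)=\sum_{sp>0}\sqrt{\frac{\pi}{2KL|p|}}\,\big(ia^\dagger_{\alpha,p}e^{-ipx}+\text{H.c.}\big).\label{modes}
\end{equation}

\subsection{Phonon densities and observables}

All initial states are Gaussian with zero mean. They are invariant under translations, reflection and exchange of the wires. We define
\begin{equation*}
n_{\alpha\beta,p,t}=\av{a^\dagger_{\alpha,p}a_{\beta,p}}_t,\quad m_{\alpha\beta,p,t}=\av{a_{\alpha,p}a_{\beta,-p}}_t .
\end{equation*}
The absolute and relative densities are $n_{a,r}=n_{11}\pm n_{12}$ and $m_{a,r}=m_{11}\pm m_{12}$. In terms of $\theta_r=\theta_1-\theta_2$, the observables are
\begin{align}
\Psi(t)&=\av{e^{i\theta_r(0,t)}},\nonumber\\
C(x,t)&=\av{e^{i[\theta_r(x,t)-\theta_r(0,t)]}},\nonumber\\
\Delta\theta(x,t)&=\av{[\theta_r(x,t)-\theta_r(0,t)]^2}.
\end{align}
We do not assume $C=e^{-\Delta\theta/2}$. A superscript $(0)$ denotes evolution without collisions. Equation~\eqref{modes} gives
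\begin{equation}
\Delta\theta=\frac{2\pi}{KL}\sum_p\frac{1-\cos px}{|p|}\big(2n_{r,p,t}+1-2\operatorname{Re}m_{r,p,t}\big).\label{dtheta}
\end{equation}
The constant prefactors that follow from this normalization differ from those quoted in Ref.~\cite{Huber}. We measure temperatures by the inverse lengths
\begin{equation}
\eta_{a,r}=\frac{\pi T_{a,r}}{2K\nu},\quad \eta_0=\frac{\eta_a+\eta_r}{2},\quad \eta=\frac{\pi T_f}{2K\nu},
\end{equation}
and we assume $T_a>0$.

\subsection{Hydrodynamic description}

The Heisenberg equation of \eqref{H} is $(\partial_t+s\nu\partial_x)\theta_{\alpha s}=-\frac\lambda2(\partial_x\theta_{\alpha s})^2$, projected on the retained modes, with $\lambda=2v\sqrt{2K/\pi}$. Fluctuating hydrodynamics \cite{Spohn,KL,KHS} treats the long waves classically and replaces the short ones by damping and noise at temperature $T_f$. On the infinite line this gives
\begin{align}
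(\partial_t+s\nu\partial_x)\theta_{\alpha s}={}&-\tfrac\lambda2(\partial_x\theta_{\alpha s})^2+D\partial_x^2\theta_{\alpha s}\nonumber\\
&+\sqrt{2D\eta}\,\zeta_{\alpha s}.\label{KPZ}
\end{align}
The four space-time white noises $\zeta_{\alpha s}$ are independent, which expresses the assumption that the short waves have forgotten the split. The densities $n,m$ become classical spectral densities, and the $1$ in Eq.~\eqref{dtheta} is dropped. The natural scales are
\begin{equation}
\ell_t=(2\eta\lambda^2t^2)^{1/3},\qquad t_0=\frac{8D^3}{\eta^2\lambda^4}.\label{ell}
\end{equation}
We consider $t\ge t_0$. The constant $D$ drops out of all scaling functions. Below, $c$ and $c'$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on an upper bound for $\eta_0/\eta$.

\section{Exact relations for the phonon densities}\label{exact}

\subsection{Quantum dynamics}\label{quantum}

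Let $n_{11,p,0}>0$ for all $p$. We introduce the response function of one wire and the incoherent part of its occupation,
\begin{align}
G_{p,t}&=\av{[a_{1,p}(t),a^\dagger_{1,p}(0)]},\nonumber\\
I_{p,t}&=n_{11,p,t}-|G_{p,t}|^2n_{11,p,0}.
\end{align}
The initial correlations are measured by $r_*=\max_p|n_{12,p,0}|/n_{11,p,0}\le1$ and $\mu_*=\max_p|m_{11,p,0}|/n_{11,p,0}$. Appendix~\ref{appA} proves that, for all $v,\Lambda,L$ and $t$,
\begin{align}
\big|n_{12,p,t}-|G_{p,t}|^2n_{12,p,0}\big|&\le r_*^2I_{p,t},\label{n12}\\
\big|m_{r,p,t}-G_{p,t}^2m_{r,p,0}\big|&\le2\mu_*^3I_{p,t}.\label{mr}
\end{align}
The second line requires $m_{a,p,0}=0$ and $\mu_*\le1$.

Now suppose that $n_{11,p,0}=n_p$ is a Bose distribution at temperature $T_f$. Each of the four sectors $(\alpha,s)$ is then stationary by itself, and $G$ is an equilibrium quantity. For $n_{12,p,0}=rn_p$, Eq.~\eqref{n12} becomes
\begin{equation}
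n_{r,p,t}-n_{r,p,0}=rn_p\big(1-|G_{p,t}|^2\big)(1+\delta_{p,t}),\label{heating}
\end{equation}
with $|\delta_{p,t}|\le|r|$. To this accuracy, the equilibrium sound peak of one wire determines the heating of the relative mode. No ergodicity is assumed.

For thermal $n_{11}$, Appendix~\ref{appA} also proves
\begin{equation}
\Big|\sqrt{\Delta\theta(x,t)}-\sqrt{\Delta\theta^{(0)}(x,t)}\Big|\le8\sqrt{Qwt/K},\label{linear}
\end{equation}
where $Q=\Lambda+2T_f/\nu$ and $w=v\sqrt{Q\Lambda/\pi}$. The bound is uniform in $x$ and $L$. It holds equally for classical amplitudes with $n_p=T_f/\nu|p|$, which is the nearly thermal state of Ref.~\cite{Huber}. After a split $\Delta\theta^{(0)}=O(t)$ uniformly in $x$, so $\Delta\theta$ cannot grow as $(T_f-T_r)t^{4/3}$.

\subsection{Hydrodynamic evolution}\label{hydro}

The comoving fields $h_{\alpha s}(x,t)=-\theta_{\alpha s}(x+s\nu t,t)$ all obey the same KPZ equation. Its Cole-Hopf solution is
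\begin{equation}
h(x,t)=\frac1\beta\log\int dy\,Z_t(x,y)e^{\beta h(y,0)},\quad\beta=\frac{\lambda}{2D},\label{CH}
\end{equation}
where $Z_t$ is the partition function of a directed polymer in the noise. The normalized integrand is a probability law $\pi_x$ for the polymer end point, which we write as $x+Y_x$. Brackets include the average over $\pi_x$.

Consider two such fields $h,h'$ with independent noises and initial profiles $\sqrt{\eta_0}\,W$ and $\sqrt{\eta_0}\,W'$. Here $W,W'$ are standard two-sided Brownian motions with correlation coefficient $\varrho\in[-1,1]$, $\varrho\ne0$. The law of $Y=Y_x$ is even and independent of $x$, and we call its density $S(y,t)$. Appendix~\ref{appB} shows that
\begin{gather}
\Prob(|Y|>y)\le c\,e^{-c'(y/\ell_t)^3}+3e^{-y^2/(32Dt)},\label{tail}\\
\Var[h(x,t)-h(x,0)]\le c\,\eta\ell_t.\label{varh}
\end{gather}

Let $\nabla_y$ be the functional (Malliavin) derivative with respect to the white noise $dW/dy$. From Eq.~\eqref{CH}, as in Ref.~\cite{LP},
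\begin{equation}
\nabla_yh(x,t)=\sqrt{\eta_0}\;\pi_x\big[1_{x+Y_x>y}-1_{0>y}\big].\label{grad}
\end{equation}
We use two Gaussian identities \cite{Nualart,Chatterjee},
\begin{align}
\Big\langle F\int g\,dW\Big\rangle&=\int dy\,\av{g(y)\nabla_yF},\label{ibp}\\
\partial_\varrho\av{F(W)F'(W')}_\varrho&=\int dy\,\av{\nabla_yF\,\nabla_yF'}_\varrho .\label{interp}
\end{align}
They hold for square-integrable functionals with square-integrable derivatives, and for square-integrable non-anticipating $g$.

{\it End point formula.} -- By Galilean invariance, $Z_t(x,y)=e^{-(x-y)^2/(4Dt)}\tilde Z(y)$, where the law of $\tilde Z$ does not depend on $x$. In the noise average $\bar h$ of Eq.~\eqref{CH} at fixed $W$, the variable $x$ therefore enters only through the Gaussian factor. Differentiating gives
\begin{equation}
\bar u(x)\equiv\partial_x\bar h(x,t)=\frac{\av{Y_x\,|\,W}}{\lambda t}.\label{ubar}
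\end{equation}
The derivative commutes with the average because the logarithm is convex in $x$ once $x^2/(4Dt)$ is added. Since the noises are independent, $h$ and $h'$ have the same cross-covariance as $\bar h$ and $\bar h'$. Hence
\begin{equation}
\av{\partial_xh(x,t)\,\partial_xh'(0,t)}=\frac{\av{Y_xY_0'}_\varrho}{(\lambda t)^2}\equiv\varrho\eta_0P_\varrho(x,t).\label{P}
\end{equation}
The initial $\delta$-correlation has been replaced by a bounded, even function $P_\varrho$.

{\it Positivity and normalization.} -- We now show that $P_\varrho$ is a probability density. The derivative $\nabla_y\pi_x[Y_x]$ equals $\beta\sqrt{\eta_0}$ times the covariance of $Y_x$ and $1_{x+Y_x>y}$ under $\pi_x$. Both are increasing functions of $Y_x$, so $\nabla_y\bar u\ge0$. The integral over $y$ of the squared covariance is at most $\pi_x[Y_x^2]\,\pi_x[|Y_x|]$, which has a finite mean by Eq.~\eqref{tail}. Equation~\eqref{interp} then shows that $\varrho P_\varrho(x,t)$ is nondecreasing in $\varrho$. It vanishes at $\varrho=0$, so $P_\varrho\ge0$.

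Next we apply Eq.~\eqref{interp} to the heights. With Eq.~\eqref{grad},
\begin{align*}
\partial_\varrho\av{h(x)h'(x')}_\varrho=\frac{\eta_0}2\big\langle&|x+Y_x|+|x'+Y'_{x'}|\\
&-|x-x'+Y_x-Y'_{x'}|\big\rangle_\varrho .
\end{align*}
Integrating over $\varrho$ and applying $\partial_x\partial_{x'}$ removes the first two terms. The result is $2P_\varrho=\partial_x^2(|x|+e_\varrho)$, where
\begin{equation}
e_\varrho(x,t)=\frac1\varrho\int_0^\varrho d\varrho'\,\big(\av{|x+Y_x-Y_0'|}_{\varrho'}-|x|\big).\label{e}
\end{equation}
For $x\ge0$ the integrand equals $2\av{(Y_0'-Y_x-x)_+}_{\varrho'}$, with $u_+=\max(u,0)$. Therefore
\begin{equation}
0\le e_\varrho(x,t)\le4\av{(Y-|x|/2)_+}.\label{etail}
\end{equation}
The convex function $|x|+e_\varrho$ thus approaches $|x|$ at infinity. It follows that $\int P_\varrho\,dx=1$ and
\begin{equation}
|x|+e_\varrho(x,t)=\int dy\,|x-y|P_\varrho(y,t).\label{eP}
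\end{equation}

{\it Scaling limit.} -- Let $\mathcal S(z,y)$ be the Airy sheet. For each $z$, $\mathcal S(z,y)+(y-z)^2$ is an Airy$_2$ process in $y$. With $\sigma^2=\eta_0/\eta$, define
\begin{equation}
\mathsf H(z)=\max_y\big[\sqrt2\,\sigma W(y)+\mathcal S(z,y)\big],\label{var}
\end{equation}
and let $z+\mathsf y_z$ be the maximizer. Primed quantities use $W'$ and an independent sheet. Appendix~\ref{appB} shows that the variables $Y_{z\ell_t}/\ell_t$ of both fields converge jointly to these maximizers, with all moments. Equation~\eqref{P} then gives
\begin{equation}
\ell_tP_\varrho(z\ell_t,t)\ \longrightarrow\ \mathsf P_\varrho(z)=\frac{2}{\varrho\sigma^2}\av{\mathsf y_z\mathsf y_0'}_\varrho ,\label{limit}
\end{equation}
locally uniformly in $z$. Equations~\eqref{tail}, \eqref{etail} and \eqref{eP} control the tails uniformly in $t$. Thus $\mathsf P_\varrho$ is a continuous probability density whose weight beyond $z$ is at most $ce^{-c'z^3}$. For the same reason the moments converge, and the Fourier transforms and $e_\varrho(z\ell_t,t)/\ell_t$ converge uniformly.

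{\it Evaluation for $\sigma=1$.} -- In this case $\partial_xh$ remains a white noise of strength $\eta$ \cite{BG}. The density of $\mathsf y_0$ is the Pr\"ahofer-Spohn function $f$ \cite{MT,Pimentel}, for which \cite{PS,Spohn}
\begin{equation}
\int z^2f\,dz=0.5105\ldots,\quad\int f^2dz=0.3898\ldots\label{numbers}
\end{equation}
Expand $\bar u$ in Wiener-Hermite polynomials of $W$, and let $\eta w_n(p)\ge0$ be the spectral density of the term of degree $n$. Since $\bar u$ is a conditional mean of white noise, $\sum_nw_n\le1$. Averaging Eq.~\eqref{grad} and differentiating in $x$ shows that the linear term is $\sqrt\eta\int S(y-x,t)\,dW(y)$. Hence $w_1=\hat S^2$, where the hat denotes the Fourier transform. A contraction of degree $n$ between the two copies carries a factor $\varrho^n$, so
\begin{equation}
\hat P_\varrho=\hat S^2+\sum_{n\ge2}\varrho^{n-1}w_n .\label{chaos}
\end{equation}
This extends our definitions to $\varrho=0$, where $\mathsf P_0=f*f$. Using $\sum_{n\ge2}w_n\le1-\hat S^2$ and taking $t\to\infty$ gives
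\begin{align}
|\hat{\mathsf P}_\varrho-\hat f^2|&\le|\varrho|(1-\hat f^2),\label{b1}\\
|\tfrac12(\hat{\mathsf P}_\varrho+\hat{\mathsf P}_{-\varrho})-\hat f^2|&\le\varrho^2(1-\hat f^2).\label{b2}
\end{align}
The first absolute moment $b_\varrho=\int|z|\mathsf P_\varrho\,dz$ equals $\int dk\,(1-\hat{\mathsf P}_\varrho)/(\pi k^2)$. Therefore
\begin{equation}
|b_\varrho/b_0-1|\le|\varrho|,\qquad b_0=\int|z|\,(f*f)(z)\,dz.\label{b}
\end{equation}
As an estimate, replacing $f$ by a Gaussian of the same variance gives $b_0\approx0.81$.

A pointwise bound follows from Eq.~\eqref{ubar}, which implies $\int\frac{dp}{2\pi}\sum_nw_n\le2\av{Y^2}/\ell_t^3$. With Eq.~\eqref{chaos},
\begin{equation*}
\ell_t\int\frac{dp}{2\pi}\Big(|\hat P_\varrho-\hat S^2|+|\varrho|\hat S^2\Big)\le2|\varrho|\frac{\av{Y^2}}{\ell_t^2}.
\end{equation*}
Fatou's lemma and Eq.~\eqref{numbers} give
\begin{equation}
|\mathsf P_\varrho(z)-(f*f)(z)|\le0.632\,|\varrho|.\label{point}
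\end{equation}
In particular $\mathsf P_\varrho(0)>0$ for small $|\varrho|$. Since $\varrho\mathsf P_\varrho(0)$ is nondecreasing in $\varrho$, this holds for all $\varrho$.

\section{Relaxation after a nearly thermal split}\label{thermal}

\subsection{Initial state}

From here on we use Eq.~\eqref{KPZ}. The nearly thermal state of Ref.~\cite{Huber} has $n_a=T_a/\nu|p|$, $m_a=0$ and $n_r=m_r=T_r/\nu|p|$. In real space it reads
\begin{equation}
\theta_{\alpha s}(x,0)=\frac{\sqrt{\eta_a}\,W_s(x)+\epsilon_\alpha s\sqrt{\eta_r}\,W(x)}{\sqrt2},\label{init}
\end{equation}
where $\epsilon_1=-\epsilon_2=1$ and the Brownian motions $W_+,W_-,W$ are independent. Energy conservation gives $T_f=(T_a+T_r)/2$, so $\sigma=1$. The correlation coefficients between the four fields are built from
\begin{equation}
r=\frac{T_a-T_r}{T_a+T_r},\qquad\mu=\frac{T_r}{T_a+T_r}.
\end{equation}
Fields moving in the same direction have correlation $r$. Fields moving in opposite directions have correlation $-\mu$ within a wire and $+\mu$ between the wires. Without collisions,
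\begin{equation}
\theta_r^{(0)}(x,t)=\sqrt{2\eta_r}\,[W(x-\nu t)-W(x+\nu t)],\label{free}
\end{equation}
so that $\Psi^{(0)}=e^{-\Gamma t}$ with $\Gamma=2\eta_r\nu=\pi T_r/K$.

\subsection{Relaxation of the phonon densities}

Applying Eq.~\eqref{P} to each pair of fields gives
\begin{align}
n_{a/r,p,t}&=\frac{T_f\pm(T_f-T_r)\hat P_r(p,t)}{\nu|p|},\label{nt}\\
m_{r,p,t}&=\frac{T_re^{-2i\nu|p|t}}{\nu|p|}\,\frac{\hat P_\mu(p,t)+\hat P_{-\mu}(p,t)}2.\label{mt}
\end{align}
At long times $\hat P_\varrho(p,t)-\hat{\mathsf P}_\varrho(p\ell_t)\to0$ uniformly in $p$. Modes with $|p|\ell_t\gg1$ are thermal at $T_f$, because $\hat{\mathsf P}_\varrho$ vanishes at infinity. Modes with $|p|\ell_t\ll1$ keep their initial occupation.

This establishes the crossover exponent $2/3$ of Ref.~\cite{Huber} and supplies the crossover function. That function is analytic at $p=0$, unlike the form $\exp(-\gamma|p|^{3/2}t)$ used there to evaluate the coherence factor.

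\subsection{Relaxation of the relative phase}

We insert Eqs.~\eqref{nt} and \eqref{mt} into Eq.~\eqref{dtheta} and use
\begin{equation*}
\int\frac{dp}{\pi}\frac{(1-\cos px)\cos py}{p^2}=\frac{|x+y|+|x-y|}2-|y|
\end{equation*}
together with Eq.~\eqref{eP}. Writing $\bar e=(e_\mu+e_{-\mu})/2$ and suppressing the time argument, we obtain the exact result
\begin{align}
\Delta\theta={}&4\eta_r\min(|x|,2\nu t)+4(\eta-\eta_r)[e_r(0)-e_r(x)]\nonumber\\
&-2\eta_r[\bar e(x-2\nu t)+\bar e(x+2\nu t)-2\bar e(2\nu t)].\label{main}
\end{align}
The first term is the prethermal light cone. The second describes thermalization near $x=0$, and the third rounds the edge of the cone. By Eqs.~\eqref{tail} and \eqref{etail}, each correction is $O(\eta\ell_t)$, and the third is exponentially small in $t$ at fixed $x$. For $x>0$ and $t\to\infty$, Eq.~\eqref{limit} gives
\begin{widetext}
\begin{equation}
\Delta\theta(x,t)=
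\begin{cases}
4\eta x-4(\eta-\eta_r)\,\mathsf P_r(0)\,x^2/\ell_t+o(1/\ell_t), & x\text{ fixed},\\
4\eta_rx+4(\eta-\eta_r)\,b_r\ell_t+o(\ell_t), & x\gg\ell_t,\quad 2\nu t-x\gg\ell_t,\\
4\Gamma t+4(\eta-\eta_r)\,b_r\ell_t+o(\ell_t), & x-2\nu t\gg\ell_t .
\end{cases}\label{regimes}
\end{equation}
\end{widetext}
Since $\mathsf P_r(0)>0$, the local approach to equilibrium is exactly of order $t^{-2/3}$ whenever $T_a\ne T_r$. Beyond $\ell_t$, collisions leave the prethermal slope unchanged and add an offset that grows as $t^{2/3}$.

The profiles can be read off from the curvature of the phase variance. For $x>0$ and $\bar P=(P_\mu+P_{-\mu})/2$,
\begin{align}
-\partial_x^2\Delta\theta={}&8(\eta-\eta_r)P_r(x)\nonumber\\
&+4\eta_r[\bar P(x-2\nu t)+\bar P(x+2\nu t)].
\end{align}
Equations~\eqref{b1} and \eqref{b2} compare both peaks with $f*f$. For the temperatures $T_a=30$~nK and $T_r=21.5$~nK used in Ref.~\cite{Huber}, the error parameters are $r\approx0.165$ and $\mu^2\approx0.174$. In particular, $b_r$ lies within $17\%$ of $b_0$. Equal-time interference data therefore give access to the dynamical KPZ scaling function.

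\subsection{Decay of the coherence factor}\label{coh}

The variance does not determine $\Psi$ or $C$, because the phase is not Gaussian. We now treat these quantities directly. Let $\Theta$ be $\theta_r(0,t)$ or $\theta_r(x,t)-\theta_r(0,t)$, and let $N=1$ or $2$ be its number of observation points. We split it into its free value and a remainder,
\begin{equation}
\Theta=\int\psi\,dW+X.\label{split}
\end{equation}
By Eq.~\eqref{free}, $|\psi|\le\sqrt{2\eta_r}$. Let $J$ be the set of observation points shifted by $\pm\nu t$. Then $X$ is a signed sum of $4N$ increments $h_{\alpha s}(x',t)-h_{\alpha s}(x',0)$ with $x'\in J$. Their means cancel between the wires, so $\av X=0$ and $\av{X^2}\le c\eta\ell_t$.

The remainder $X$ is sensitive to $W$ mainly near $J$, whereas the free part collects noise from the whole support of $\psi$. To use this, let $d(y)$ be the distance from $y$ to $J$ and define
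\begin{equation}
\mathcal E_u=\exp\Big(i\int_{d(y)\le u}\psi\,dW+\frac12\int_{d(y)\le u}\psi^2dy\Big).
\end{equation}
This is a martingale in $u$, and It\^o's formula gives $\mathcal E_\infty=1+i\int\mathcal E_{d(y)}\psi(y)\,dW(y)$. The ratio $R=\Psi/\Psi^{(0)}$, or $R=C/C^{(0)}$, equals $\av{e^{iX}\mathcal E_\infty}$. By Eq.~\eqref{ibp},
\begin{equation}
R=\av{e^{iX}}-\int dy\,\psi(y)\big\langle e^{iX}\,\nabla_yX\;\mathcal E_{d(y)}\big\rangle.\label{R}
\end{equation}

The set $d(y)\le u$ has length at most $4Nu$, so $|\mathcal E_u|\le e^{4N\eta_ru}$. The process $W$ enters each field with amplitude $\sqrt{\eta_r/2}$. By Eq.~\eqref{grad}, the increment at $x'$ thus contributes at most $\sqrt{\eta_r/2}\,\Prob(Y>|y-x'|)$ to $\av{|\nabla_yX|}$. Since $d(y)\le|y-x'|$,
\begin{align}
|R-\av{e^{iX}}|&\le4N\eta_r\int_0^\infty du\,e^{4N\eta_ru}\Prob(|Y|>u)\nonumber\\
&=\av{e^{4N\eta_r|Y|}}-1.\label{Rbound}
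\end{align}
In particular,
\begin{equation}
|\Psi(t)|\le e^{-\Gamma t}\int dy\,S(y,t)\,e^{4\eta_r|y|}.
\end{equation}

We now insert Eq.~\eqref{tail} and use $\sqrt{Dt}\le c\ell_t$. The right-hand side of Eq.~\eqref{Rbound} is then at most
\begin{equation*}
c\,\eta_r\ell_t\exp[c(\eta_r\ell_t)^{3/2}+c\,\eta_r^2Dt].
\end{equation*}
Together with $|\av{e^{iX}}-1|\le\av{X^2}/2$, this gives
\begin{equation}
|R-1|\le c\,\eta\ell_t\,e^{c\varepsilon\Gamma t},\quad\varepsilon=\frac{\lambda\sqrt{\eta\eta_r}+D\eta_r}{\nu},\label{rel}
\end{equation}
uniformly in $x$.

Equation~\eqref{rel} has two consequences. First, the prethermal results have a small \emph{relative} error as long as $\eta\ell_t\ll1$. This window extends to $\Gamma t\sim\nu\eta_r/(\lambda\eta^2)$. For atoms of mass $m$ one has $\lambda\sim1/m$, so for $T_r\sim T_f$ the window is of order $Km\nu^2/T_f$ coherence times. Second, the asymptotic decay rate obeys
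\begin{equation}
\liminf_{t\to\infty}\frac{-\log|\Psi(t)|}{t}\ge\Gamma(1-c\varepsilon).\label{rate}
\end{equation}

Exponential decay does not require small $\varepsilon$. For $N=1$, $\psi$ is supported on $|y|\le\nu t$, and $|\mathcal E_u|=e^{\Gamma u/\nu}$ for $u\le\nu t$. Splitting the integral in Eq.~\eqref{R} at $d(y)=\nu t/2$ gives
\begin{equation}
|\Psi|\le e^{-\Gamma t}+4\Gamma t\big[e^{-\Gamma t/2}+\Prob(Y>\nu t/2)\big].\label{always}
\end{equation}
By Eq.~\eqref{tail}, the last term is also exponentially small in $t$. A stretched exponential is thus excluded as the asymptotic law for every $T_r>0$.

Equation~\eqref{regimes} shows where the law of Ref.~\cite{BLD} belongs. For $T_r\ll T_a$, the $t^{2/3}$ term dominates the variance until $T_r\nu t\sim T_f\ell_t$. It dominates forever only if $T_r=0$.

\section{Relaxation after a non-thermal split}\label{nonthermal}

\subsection{Initial state and scaling limit}

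Reference~\cite{Huber} also considers a tail $\chi_r|p|$ in $n_r$, and a modulation $T_r\to T_r\cos^2(p\xi)$. Both are obtained from Eq.~\eqref{init} by the replacement
\begin{align}
s\sqrt{\eta_r}\,W(x)&\to s\sqrt{\eta_r}\,W_\xi(x)+\varphi(x),\nonumber\\
W_\xi(x)&=\tfrac12[W(x+\xi)+W(x-\xi)].\label{geninit}
\end{align}
Here $\varphi$ is an independent, centered, stationary Gaussian field with continuous paths. Its spectrum is proportional to $\chi_r$ below the cutoff. We keep $T_f$ as a free parameter, so the single wires need not be stationary. The estimates of Appendix~\ref{appB} cover these states, with constants that may also depend on $\varphi$ and $\ell_{t_0}$.

Let $\hat\xi=\lim\xi/\ell_t<\infty$, which is zero if $\xi$ is held fixed. With independent Airy sheets $\mathcal S_1,\mathcal S_2$, define
\begin{align}
\mathsf H_\alpha(z)=\max_y\Big[&\sqrt{T_a/T_f}\,W_+(y)+\epsilon_\alpha\sqrt{T_r/T_f}\,W_{\hat\xi}(y)\nonumber\\
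&+\mathcal S_\alpha(z,y)\Big],
\end{align}
where $W_{\hat\xi}$ is shifted to vanish at the origin. Set $\mathsf K=\mathsf H_1-\mathsf H_2$. Right and left movers probe the initial state near $-\nu t$ and $\nu t$, respectively. Since $\nu t/\ell_t\to\infty$, the rescaled initial increments in these two regions become independent. Appendix~\ref{appB} therefore gives
\begin{equation}
\frac{\theta_r(z\ell_t,t)-\theta_r^{(0)}(0,t)}{\sqrt{\eta\ell_t/2}}\ \longrightarrow\ \mathsf K(z)+\tilde{\mathsf K}(z),\label{full}
\end{equation}
where $\tilde{\mathsf K}$ is an independent copy of $\mathsf K$. The convergence holds jointly for finitely many $z$, in distribution and with all moments.

Equation~\eqref{full} gives the full statistics of the relative phase in the crossover, and it includes the state of Sec.~\ref{thermal}. At fixed $\xi$, both $\xi$ and $\chi_r$ survive only through the value of $T_f$.

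\subsection{Phase variance and coherence factor}

We fix $\xi$ and repeat the argument of Sec.~\ref{coh}, absorbing the explicit $\varphi$ terms into $X$. They do not depend on $W$ and have bounded variance. There are two changes. The function $\psi$ is averaged over the shifts $\pm\xi$, which preserves $|\psi|\le\sqrt{2\eta_r}$. In the bound on $\nabla_yX$, $Y$ is replaced by $Y+\xi$.

For $N=1$ and $\nu t\ge\xi$ one has $\frac12\int\psi^2dy=\Gamma t-\eta_r\xi$. The right-hand side of Eq.~\eqref{Rbound} becomes $2\av{e^{4\eta_r(Y+\xi)_+}}-2$. Hence
\begin{equation}
|\Psi(t)|\le2e^{5\eta_r\xi}\,e^{-\Gamma t}\av{e^{4\eta_r|Y|}},
\end{equation}
and Eq.~\eqref{rate} remains valid. For $\nu t\ge2\xi$, Eq.~\eqref{always} also holds, with $Y\to Y+\xi$ and the prefactor $4\Gamma t$ replaced by $4\Gamma(t+\xi/\nu)$. Energy redistribution within a wire thus does not produce a stretched exponential at late times.

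For the variance we square Eq.~\eqref{split}. By Eq.~\eqref{ibp}, the mixed term is $2\int\psi\av{\nabla_yX}dy$. The bounds above show that this term and $\av{X^2}$ are $O(\ell_t)$. Thus $\Delta\theta=\Delta\theta^{(0)}+O(t^{2/3})$, uniformly in $x$.

For $\Theta=\theta_r(0,t)$ we can evaluate both terms. Each of the four fields contributes to $\int\psi\av{\nabla_yX}dy$ the amount $-\eta_r$ times the mean distance by which its end point enters $[-\nu t,\nu t]$, up to $O(\eta_r\xi)$. This distance is $\av{|Y|}/2+o(1)$. Taking $\av{X^2}$ from Eq.~\eqref{full}, we find
\begin{equation}
\av{\theta_r^2}=2\Gamma t+\big[\eta\Var\mathsf K(0)-4\eta_r\av{|\mathsf y_0|}\big]\ell_t+o(\ell_t).\label{genvar}
\end{equation}
The bracket is $\eta$ times a universal function of $T_a/T_f$ and $T_r/T_f$. It becomes explicit when the tail holds most of the energy, $T_f\gg T_a,T_r$. The two $\mathsf H_\alpha(0)$ then become independent, and each is $2^{-2/3}$ times a Tracy-Widom GOE variable \cite{Johansson}. That variable has variance $1.6078$, so the bracket divided by $\eta$ tends to $1.276$.

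\section{Conclusion}\label{concl}

We have replaced the one-loop description of two split wires by exact relations. For the quantum Hamiltonian, the single-wire response function controls the loss of inter-wire correlations, and the phase variance after a nearly thermal split grows at most linearly. In the hydrodynamic theory, the inter-wire correlation spreads as a probability density with a universal shape. This confirms the $t^{2/3}$ crossover of Ref.~\cite{Huber} and fixes its scaling function. It also rules out the $t^{4/3}$ law and an asymptotic stretched exponential.

Three questions remain open. We have not derived Eq.~\eqref{KPZ} from Eq.~\eqref{H}. It omits phase slips and the heat mode, and it should not be applied to an exactly integrable gas \cite{Bouchoule}. For $\varrho\neq0$, we know $\mathsf P_\varrho$ through an exact variational formula and explicit bounds, but not in closed form. Finally, our control of $\Psi$ is two-sided only while $\eta\ell_t$ is small. At later times we bound its decay rate from below without determining it.

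\appendix

\section{Bounds for the quantum Hamiltonian}\label{appA}

\subsection{Wick expansion}

By translation invariance, the initial state $\rho$ of the right movers in one wire is a product of thermal single-mode states with occupations $n=n_{11,q,0}$. For multi-indices $M,N$, let $O_{MN}$ be the monomial $a^{\dagger M}a^N$ with all self-contractions in $\rho$ subtracted. The operators $O_{MN}\rho^{1/2}$ form an orthogonal basis of the Hilbert-Schmidt operators; they are the number states of the doubled Fock space \cite{AW}. The same holds for $\rho^{1/2}O_{MN}$.

Let $A=a_p(t)$ with $p>0$. Conservation of the quadratic energy makes $\av{A^\dagger A}$ and $\av{AA^\dagger}$ finite. Thus
\begin{equation}
A=\sum_{M,N}k_{MN}O_{MN}
\end{equation}
converges in both norms. The coefficients are the same in the two cases, because $O_{MN}\rho$ is a multiple of $\rho O_{MN}$. Momentum conservation allows only one term of degree at most one, namely $a_p$. Its coefficient is $\av{[A,a_p^\dagger]}=G_{p,t}$.

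By symmetry, the other three sectors have the same coefficients. The Cauchy-Schwarz inequality lets us evaluate their correlations term by term, and Wick's theorem gives
\begin{align}
n_{11,p,t}&=\sum|k_{MN}|^2M!N!\,(1+n)^Mn^N,\nonumber\\
n_{12,p,t}&=\sum|k_{MN}|^2M!N!\,n_{12}^{M+N},\nonumber\\
m_{\alpha\beta,p,t}&=\sum k_{MN}^2M!N!\,(m_{\alpha\beta}^*)^Mm_{\alpha\beta}^N.
\end{align}
All densities on the right are initial ones. In the first line, the terms of degree $j\ge2$ are nonnegative and sum to $I_{p,t}$. In the second line, each such term is smaller in modulus by at least a factor $r_*^j\le r_*^2$. This proves Eq.~\eqref{n12}. If initially $m_{12}=-m_{11}$, the even degrees cancel in $m_r$ and the odd ones double. The terms with $j\ge3$ then give Eq.~\eqref{mr}.

\subsection{Linear growth of the phase variance}

For one sector in its thermal state, set $\|A\|^2=\av{A^\dagger A+AA^\dagger}$. This norm is invariant in time. The equation of motion is $i\dot a_p=\nu pa_p+v\sqrt p\,j_p$, where
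\begin{align}
\sqrt L\,j_p={}&\sum_{0<q<p}\sqrt{q(p-q)}\,a_qa_{p-q}\nonumber\\
&+2\sum_{0<q\le\Lambda-p}\sqrt{q(p+q)}\,a_q^\dagger a_{p+q}.
\end{align}
Since $\coth x\le1+1/x$, we have $q(2n_q+1)\le Q$. Let $q'=p\mp q$ in the first and second sum, and let $B=(2n_q+1)(2n_{q'}+1)\ge1$. By Wick's theorem, each $q$ contributes $qq'(B+1)/L$ or $2qq'(B-1)/L$, respectively, to $\|j_p\|^2$. Both are at most $2Q^2/L$. There are at most $\Lambda L/2\pi$ terms, so $\|j_p\|^2\le Q^2\Lambda/\pi$.

The deviation from free motion, $d_p=e^{i\nu pt}a_p(t)-a_p$, obeys $\|d_p\|\le2\|a_p\|$ and $\|d_p\|\le vt\sqrt p\,\|j_p\|$. Therefore
\begin{equation}
\|d_p\|^2\le\frac Qp\min(4,w^2p^2t^2).
\end{equation}
With Eq.~\eqref{modes} and translation invariance,
\begin{align}
\av{(\theta_{\alpha s}-\theta_{\alpha s}^{(0)})^2}&=\sum_{p>0}\frac{\pi\|d_p\|^2}{2KLp}\nonumber\\
&\le\frac{Q}{4K}\int_0^\infty dp\,\min\Big(\frac4{p^2},w^2t^2\Big)\nonumber\\
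&=\frac{Qwt}{K}.
\end{align}
The difference $\theta_r(x,t)-\theta_r(0,t)$ contains eight such deviations, and the triangle inequality gives Eq.~\eqref{linear}. For classical amplitudes the same steps apply with $\|A\|^2=2\av{|A|^2}$.

\section{Estimates for the directed polymer}\label{appB}

\subsection{Imported results}

Let $\beta_t=\ell_t^2/(4Dt)=(t/2t_0)^{1/3}$ and
\begin{equation*}
\mathcal S_t(z,y)=\frac1{\beta_t}\Big[\log\big(\sqrt{2Dt_0}\,Z_t(z\ell_t,y\ell_t)\big)+\frac{t}{24t_0}\Big].
\end{equation*}
We use three known results.

(i) For fixed $z$, the process $y\mapsto\mathcal S_t(z,y)+(y-z)^2$ is stationary and reflection symmetric, and its law does not depend on $z$ \cite{ACQ,Wu}. This is the Galilean invariance used in Eq.~\eqref{ubar}.

(ii) As $t\to\infty$, $\mathcal S_t$ converges in distribution to the Airy sheet, uniformly on compact sets \cite{Wu}.

(iii) Let $U\ge0$ be the smallest number such that
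\begin{equation*}
-U-\tfrac32y^2\le\mathcal S_t(0,y)\le U-\tfrac12y^2\quad\text{for all }y.
\end{equation*}
Then $\Prob(U>u)\le ce^{-c'u^{3/2}}$, uniformly in $t\ge t_0$. This follows from Propositions 4.1 and 4.2 of Ref.~\cite{CGH}.

\subsection{Tail bounds}

Define the rescaled initial profile
\begin{equation*}
g_t(y)=\frac{h(y\ell_t,0)-h(0,0)}{\sqrt{\eta\ell_t/2}}.
\end{equation*}
Up to a deterministic constant, which is the same for all four fields, the height rescaled in the same way is
\begin{equation}
\mathsf H_t(z)=\beta_t^{-1}\log\int dy\,e^{\beta_t[\mathcal S_t(z,y)+g_t(y)]}.\label{Ht}
\end{equation}

The variable $U'=\sup_y(|g_t(y)|-y^2/4)$ has the same type of tail as $U$. For the Brownian parts of $g_t$, including each of the two shifts in $W_\xi$, this follows from
\begin{equation*}
u+y^2/4\ge u/2+\sqrt{u/2}\,|y|
\end{equation*}
and $\Prob(\sup_{y>0}[W(y)-ay]>b)=e^{-2ab}$. The maximum of $|\varphi|$ on an interval of fixed length has a Gaussian tail. By a union bound, the rescaled $\varphi$ exceeds $u$ on a unit interval of $y$ with probability at most $c\ell_te^{-c'\ell_tu^2}$. This part therefore obeys the required bound as well, and it vanishes locally as $t\to\infty$.

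Let $V=U+U'$. At $z=0$, the square bracket in Eq.~\eqref{Ht} lies between $-V-\frac74y^2$ and $V-\frac14y^2$. Gaussian integration gives $|\mathsf H_t(0)|\le V+c$, which proves Eq.~\eqref{varh}. It also gives
\begin{equation}
\pi_0\big[|Y_0|>a\ell_t\big]\le\sqrt7\,e^{\beta_t(2V-a^2/4)}.
\end{equation}
Separating the event $V>a^2/16$, we obtain
\begin{equation}
\Prob(|Y|>a\ell_t)\le ce^{-c'a^3}+\sqrt7\,e^{-\beta_ta^2/8},
\end{equation}
which proves Eq.~\eqref{tail}.

\subsection{Convergence}

The rescaled initial profiles of all fields converge jointly, and they are independent of the mutually independent sheets. By (ii) and the Skorokhod representation, we may assume that all of them converge almost surely and uniformly on compact sets.

Fix a sequence $z_t\to z$. The limit of the square bracket in Eq.~\eqref{Ht} inherits the parabolic bounds, so it attains its maximum. The maximizer is almost surely unique, because the bracket contains an independent Brownian motion. Restrict the integral to a bounded window that contains the maximizer in its interior. Since $\beta_t\to\infty$, Laplace's principle shows that the restricted height converges to the maximum and that the restricted polymer law concentrates at the maximizer. By Eq.~\eqref{tail}, the weight outside a large window is small in probability, uniformly in $t$.

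Heights and end points of all fields therefore converge jointly in distribution. The tail bounds above make all their powers uniformly integrable, so all joint moments converge. This proves Eqs.~\eqref{limit} and \eqref{full}. Since the sequence $z_t$ was arbitrary, the convergence in Eq.~\eqref{limit} is locally uniform and its limit is continuous.

\end{document}
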